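\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\def\Gr{{\mathbf G}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Ex{{\mathbb E}\,}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\la{\lambda}

\title{Additively nonsmoothing sets and\\ a conjecture of Bateman and Katz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Bateman and Katz proved that a set $A$ with $E_8(A)\le |A|^{\sigma}E_4(A)^3/|A|^2$ owes its additive energy to pieces of the form $X+H$, where $H$ has small doubling, up to factors $|A|^{f(\sigma)}$ with $f(\sigma)\to0$. They conjectured that the key step of their argument holds with a loss of $|A|^{O(\sigma)}$. We disprove this conjecture. Both in that step and in the structure theorem itself the loss can exceed $|A|^{\sigma^{7/10}}$. Even if $E_8(A)$ is within an absolute constant of its minimum, the loss in the structure theorem can exceed $2^{(\log|A|)^{3/10}}$, in vector spaces and in the integers. The proof uses critical branching processes and a bound for sets of large values of convolution.
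}

\section{Introduction}

For a finite nonempty subset $A$ of an Abelian group $\Gr$ put
$$
E_{2k}(A)=|\{a_1+\dots+a_k=a_1'+\dots+a_k' ~:~ a_i,a_i'\in A\}|\,.
$$
Thus $E_4(A)$ is the additive energy of $A$. Sets with $E_4(A)\ge c|A|^3$ are now well understood. Sanders~\cite{Sanders} and Shkredov and Yekhanin~\cite{SY} found large subsets of small dimension in them. In $\F_p^n$ the Balog--Szemer\'edi--Gowers theorem~\cite{TV} and the polynomial Freiman--Ruzsa theorem~\cite{GGMT1,GGMT2} describe them with losses polynomial in $1/c$.

These results say little when $E_4(A)=|A|^{2+\tau}$ with $\tau$ well below $1$. The basic structural result in that range is due to Bateman and Katz. By H\"older's inequality,
$$
M(A):=\frac{E_8(A)\,|A|^2}{E_4(A)^3}\ge1\,,
$$
and $A$ is called {\it additively nonsmoothing} if $M(A)$ is small. The standard examples are a sum of a subgroup and a dissociated set, and a union of independent subgroups of equal size. To cover both, we call a set $B\subseteq A$ a {\it $K$--block} of $A$ if there are finite sets $X,H\subseteq\Gr$ with
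$$
B\subseteq X+H,\qquad |H-H|\le K|H|,\qquad |X||H|\le K|B|,\qquad |B||H|\ge \frac{E_4(A)}{K|A|}\,.
$$
An average element of $A$ lies in $E_4(A)/|A|$ additive quadruples, and the last condition says that the structure of $B$ accounts for this number. The following is a consequence of~\cite[Theorem 1.3]{BK2}.

\begin{theorem}[Bateman--Katz]\label{t:BK}
For every $\tau>0$ there is a function $f$ with $f(\sigma)\to0$ as $\sigma\to0$ and with the following property. Suppose that $A=-A$, that $E_4(A')\asymp|A|^{2+\tau}$ for all $A'\subseteq A$ with $|A'|\gg|A|$, and that $M(A)\ll|A|^\sigma$. Then $A$ has a $K$--block with $K\ll|A|^{f(\sigma)}$.
\end{theorem}

This theorem is a main ingredient in the work of Bateman and Katz on cap sets~\cite{BK1}, and a version of it plays the same role in the work of Bloom and Sisask on Roth's theorem~\cite{BS}. Leng and Mili\'cevi\'c~\cite{LM} recently studied a related condition on energies of high order.

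The known proofs of Theorem~\ref{t:BK} give a function $f$ that decays more slowly than any power of $\sigma$. One source of loss is the search for what Bateman and Katz call an additive structure with comity. Put $A_x=A\cap(A+x)$. Collecting all their losses in one parameter, we say that $A$ has {\it $K$--comity} if there are $h>0$, a set $D\subseteq\{x: h\le|A_x|\le2h\}$ and a set $P\subseteq D\times D$ such that
\begin{equation}\label{f:comity}
|D|h^2\ge\frac{E_4(A)}K,\qquad \min_{(x,y)\in P}|A_x\cap A_y|\ge\frac hK,\qquad \sum_{(x,y)\in P}|A_x\cap A_y|\ge\frac{|D|^2h^2}{K|A|}\,.
\end{equation}
Conjecture 9.2 of~\cite{BK1} predicts that this step costs only a polynomial factor: a set $A\subseteq\F_3^N$ with $|A|\le N^{100}$ and $M(A)\le N^\sigma$ should have $N^{O(\sigma)}$--comity.

We show that the conjecture is false, and that no other method can give a polynomial loss in Theorem~\ref{t:BK}. Call $A$ {\it homogeneous} if the affine automorphisms of $\Gr$ that preserve $A$ act transitively on $A$.

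\begin{theorem}\label{t:bounded}
There is an absolute constant $C$ such that for every prime $p$ there are arbitrarily large homogeneous sets $A=-A$ in vector spaces over $\F_p$ with $M(A)\le C$ that have neither a $K$--block nor $K$--comity for
$$
K=2^{(\log|A|)^{3/10}} .
$$
\end{theorem}

\begin{theorem}\label{t:power}
Let $p$ be a prime, $\tau\in(0,1)$, and let $\sigma>0$ be small enough in terms of $p$ and $\tau$. There are arbitrarily large homogeneous sets $A=-A\subseteq\F_p^n$, $n\ll_{p,\tau,\sigma}\log|A|$, with $E_4(A)\asymp_p|A|^{2+\tau}$ and $M(A)\le|A|^\sigma$ that have neither a $K$--block nor $K$--comity for
$$
K=|A|^{\sigma^{7/10}} .
$$
\end{theorem}

\begin{note}
These sets satisfy all assumptions of Theorem~\ref{t:BK}. Indeed, let $A$ be homogeneous and $A'\subseteq A$, $|A'|=\delta|A|$. The average of the characteristic functions of the images of $A'$ under the automorphisms of $A$ is $\delta$ times that of $A$. The triangle inequality for the $L^4$ norm of the Fourier transform gives $E_4(A')\ge\delta^4E_4(A)$. Hence necessarily $f(\sigma)\ge\sigma^{7/10}$ for small $\sigma$. To refute the conjecture, take $p=3$ and embed $A$ in $\F_3^N$ with $N=\lceil|A|^{1/3}\rceil$. For $\tau=1/3$ we get $|A|\asymp N^3$ and $E_4(A)\asymp N^7$, which are the parameters that arise for cap sets.
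\end{note}

The failure of polynomial bounds is not caused by torsion.

\begin{theorem}\label{t:integers}
There are arbitrarily large finite sets $A\subseteq\Z$ with $M(A)\ll1$ that have no $K$--block for $K=2^{(\log|A|)^{3/10}}$.
\end{theorem}

We do not prove matching upper bounds. It remains open whether Theorem~\ref{t:BK} holds with $f(\sigma)=O(\sigma^c)$ for some $c\in(0,7/10]$.

Our sets are unions of cosets of subgroups. Their energies are governed by the moments of the number $Z$ of these subgroups on which a random character is trivial. We alternate two operations. A Cartesian square doubles the logarithm of the loss that we want to be large, but it also doubles $\log M(A)$. Five generations of a critical branching process then bring $M(A)$ back to its former size, and create no new blocks. The second effect is the classical phenomenon behind the theorems of Kolmogorov and Yaglom~\cite{AN}: the normalized moments of a critical process forget the offspring distribution. Unions of independent subspaces were used as extremal examples in~\cite{SY} and~\cite{BK2}, and they are our starting point.

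Section~\ref{sec:main} contains the construction and the proofs of Theorems~\ref{t:bounded} and~\ref{t:power}. These use an estimate for large values of convolution (Theorem~\ref{t:conv}), which is proved in Section~\ref{sec:conv}. Section~\ref{sec:int} treats the integers.

A set and its characteristic function are denoted by the same letter, and $(f*g)(x)=\sum_yf(y)g(x-y)$. Functions on $\Gr$ are nonnegative and finitely supported, and their norms and inner products use counting measure. Logarithms are to base $2$. Constants implied by $\ll$, $\gg$, $\asymp$ depend only on the parameters shown as subscripts.

\section{Proof of the main results}\label{sec:main}

Fix an integer $q\ge20$. Let $U_1,\dots,U_w$ be disjoint finite sets of {\it letters}, each partitioned into sets of size $q$ called {\it bundles}. A {\it family of depth $w$} is a nonempty set $\cF\subseteq U_1\times\dots\times U_w$ with the following property. For every $i\le w$ and every initial segment $(s_1,\dots,s_{i-1})$ of a member of $\cF$, the letters that follow this segment in members of $\cF$ form exactly one bundle. Different segments may be followed by the same bundle. Clearly $|\cF|=q^w$.

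Retain every letter independently with probability $1/q$, and let $Z(\cF)$ be the number of members of $\cF$ all of whose letters are retained. Then $\Ex Z(\cF)=1$. We use two operations on families.

\begin{itemize}
\item The {\it product} $\cF\times\cG$ consists of all concatenations $(S,T)$ with $S\in\cF$ and $T\in\cG$, the two families being written in disjoint sets of letters. The variable $Z(\cF\times\cG)$ is the product of independent copies of $Z(\cF)$ and $Z(\cG)$.
\item The {\it composition} $\cF\circ\cG$ consists of all $(S,T)$ with $S\in\cF$ and $T\in\cG_S$, where each $\cG_S$ is a copy of $\cG$ written in its own new letters. The variable $Z(\cF\circ\cG)$ is a sum of $Z(\cF)$ independent copies of $Z(\cG)$.
\end{itemize}

So for the $J$--fold composition $\cG^{\circ J}$ the variable $Z(\cG^{\circ J})$ is the size of generation $J$ in a branching process with offspring distribution $Z(\cG)$. Let $\mathcal B$ be the family of depth $1$ that consists of a single bundle, and put
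$$
\cF_0=\mathcal B^{\circ20},\qquad \cF_{r+1}=(\cF_r\times\cF_r)^{\circ5}.
$$
The depth of $\cF_r$ is $w_r=20\cdot10^r$. Call a family {\it transitive} if the permutations of letters that preserve it, and preserve each $U_i$, act transitively on its members. Both operations preserve transitivity, so every $\cF_r$ is transitive.

\begin{lemma}\label{l:moments}
Let $Z_r=Z(\cF_r)$ and $\la_r=\Ex Z_r^2$. Then
$$
20^{2^r}\le\la_r\le105^{2^r},\qquad \Ex Z_r^3\le2.2\,\la_r^2,\qquad \Ex Z_r^4\le10\,\la_r^3 .
$$
\end{lemma}

\begin{proof}
Consider a branching process whose offspring distribution has mean $1$ and factorial moments $u_2,u_3,u_4$. Let $v_j=v_j(J)$ be the factorial moments of the size $Z$ of generation $J$. The generating function of $Z$ is the $J$--th iterate of the offspring generating function. By the chain rule, when $J$ increases by one, the numbers $v_2,v_3,v_4$ increase by
$$
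u_2,\qquad 3u_2v_2+u_3,\qquad u_2(4v_3+3v_2^2)+6u_3v_2+u_4
$$
respectively. They vanish for $J=0$. Therefore
\begin{equation}\label{f:GW}
\begin{gathered}
v_2=Ju_2,\qquad v_3=Ju_3+3\tbinom J2u_2^2,\\
v_4=Ju_4+10\tbinom J2u_2u_3+\Big(3\tbinom J2+18\tbinom J3\Big)u_2^3 .
\end{gathered}
\end{equation}
Also $\Ex Z^2=v_2+1$, $\Ex Z^3=v_3+3v_2+1$ and $\Ex Z^4=v_4+6v_3+7v_2+1$.

For $r=0$ we have $J=20$ and a binomial offspring distribution, with $u_2=1-1/q$ and $u_3,u_4\le1$. This gives $20\le\la_0\le21$, $\Ex Z_0^3\le651$ and $\Ex Z_0^4\le26691$, which is enough.

Suppose that the lemma holds for $r$, and put $\Lambda=\la_r^2\ge400$. The offspring distribution $Z(\cF_r\times\cF_r)$ has $u_2=\Lambda-1$, $u_3\le4.84\Lambda^2$ and $u_4\le100\Lambda^3$. By~(\ref{f:GW}) with $J=5$,
$$
\la_{r+1}=5\Lambda-4\ge4.99\Lambda,\qquad v_3\le54.2\Lambda^2,\qquad v_4\le1194\Lambda^3 .
$$
It follows that
$$
\Ex Z_{r+1}^3\le54.3\Lambda^2\le2.2\,\la_{r+1}^2,\qquad \Ex Z_{r+1}^4\le1195\Lambda^3\le10\,\la_{r+1}^3 .
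$$
The bounds for the numbers $\la_r$ follow from $\la_{r+1}\ge\la_r^2$ and $5\la_{r+1}\le(5\la_r)^2$.
\end{proof}

We now turn a family $\cF$ of depth $w$ into a set. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_w$ be a product of finite Abelian groups. Suppose that every letter $u\in U_i$ is assigned a subgroup $L_u\subseteq\Gamma_i$ of order $Q_i\ge q$, and that $L_u\cap L_{u'}=\{0\}$ for distinct letters $u,u'$ of one bundle. For $S=(s_1,\dots,s_w)\in\cF$ put $H_S=L_{s_1}\times\dots\times L_{s_w}$. This is a subgroup of order $N=Q_1\cdots Q_w$. Let $R$ be $\F_p$ or $\Z$, let $e_S$, $S\in\cF$, be the standard basis of $R^\cF$, and define
\begin{equation}\label{f:A}
A=\bigcup_{S\in\cF}\{e_S,-e_S\}\times H_S\ \subseteq\ R^\cF\times\Gamma .
\end{equation}
Then $A=-A$ and $|A|=\nu q^wN$, where $\nu=1$ if $R=\F_2$ and $\nu=2$ otherwise.

\begin{lemma}\label{l:energies}
Let $\gamma$ be a uniformly random character of $\Gamma$, and let $Z$ be the number of $S\in\cF$ such that $\gamma$ is trivial on $H_S$. Then the set~(\ref{f:A}) satisfies
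$$
E_4(A)\ge\nu^2N^4\,\Ex Z^2,\qquad E_8(A)\ll N^8\,\Ex Z^4 .
$$
\end{lemma}

\begin{proof}
Let $\xi$ be an independent uniformly random character of $R^\cF$. Then $E_{2k}(A)=\Ex|\widehat A(\xi,\gamma)|^{2k}$ and
$$
\widehat A(\xi,\gamma)=N\sum_{S:\ \gamma|_{H_S}=1}\eta_S,\qquad\mbox{where}\quad \eta_S=\sum_{d\in\{e_S,-e_S\}}\xi(d).
$$
The $\eta_S$ are independent real variables with mean $0$, variance $\nu$ and $|\eta_S|\le2$. For fixed $\gamma$ the sum has second moment $\nu Z$, hence fourth moment at least $\nu^2Z^2$. In the expansion of its eighth moment only the terms with no index occurring exactly once survive, and there are $O(Z^4)$ of them.
\end{proof}

Blocks and comity will both be excluded by a bound for one quantity. For any finite set $A\subseteq\Gr$ let $\beta(A)$ be the least number such that
$$
\|A*f\|_3^3\le\beta(A)\,\|f\|_{3/2}^3
$$
for all $f$. By duality, it is also the least number such that $\langle A*f,g\rangle\le\beta(A)^{1/3}\|f\|_{3/2}\|g\|_{3/2}$ for all $f$ and $g$.

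\begin{lemma}\label{l:beta}
Let $A\subseteq\Gr$ be a finite nonempty set and $\kappa=E_4(A)/|A|$.
\begin{enumerate}
\item[(i)] If $A$ has a $K$--block, then $K^5\ge\kappa/\beta(A)$.
\item[(ii)] If $A$ is homogeneous and has $K$--comity, then $K^{10}\ge\kappa/\beta(A)$.
\item[(iii)] For every finite $A'\subseteq\Gr'$ we have $\beta(A\times A')\le\beta(A)\beta(A')$. If $\Gr$ is finite, then $\beta(\Gr)\le|\Gr|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta(A)$.

(i) Let $B,X,H$ be as in the definition of a block, and put $Y=X+H-H$. Then $|Y|\le K^2|B|$ and $\sum_{y\in Y}(A*(-H))(y)\ge|B||H|$. H\"older's inequality gives $|B|^3|H|^3\le|Y|^2\beta|H|^2$. Thus $\kappa/K\le|B||H|\le K^4\beta$.

(ii) Put $\Sigma=\sum_{x,y}|A_x\cap A_y|^3$. By~(\ref{f:comity}),
$$
\Sigma\ge\frac{h^2}{K^2}\cdot\frac{|D|^2h^2}{K|A|}\ge\frac{|A|\kappa^2}{K^5}\,.
$$
For $a\in A$ define a matrix by $T_a(x,b)=A_x(a)A_x(b)$. The number of its nonzero entries is the number of additive quadruples in $A$ with first term $a$, which equals $\kappa$ by homogeneity. Moreover, $T_a(x,b)\le A(b-x)$. So if $\|f\|_2=\|g\|_2=1$, then
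$$
\sum_{x,b}T_a(x,b)f(x)g(b)\le\kappa^{1/4}\langle A*f^{4/3},g^{4/3}\rangle^{3/4}\le(\kappa\beta)^{1/4}.
$$
Hence the singular values of $T_a$ are at most $(\kappa\beta)^{1/4}$, and the sum of their squares is $\kappa$. Consequently
$$
\Sigma=\sum_{a\in A}{\rm tr}\,\big((T_aT_a^{t})^2\big)\le|A|\kappa(\kappa\beta)^{1/2}.
$$
It remains to compare the two bounds for $\Sigma$.

(iii) Given $f$ on $\Gr\times\Gr'$, put $F(x)=\|f(x,\cdot)\|_{3/2}$. By Minkowski's inequality the function $\sum_{a\in A}f(x-a,\cdot)$ has $\ell^{3/2}$ norm at most $(A*F)(x)$. Hence
$$
\|(A\times A')*f\|_3^3\le\beta(A')\|A*F\|_3^3\le\beta(A')\beta(A)\|f\|_{3/2}^3 .
$$
The last claim is H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
Let $r\ge2$ and $w=w_r$, and let $q$ be the power of $p$ with $w^3\le q<pw^3$. Take $\cF=\cF_r$, $R=\F_p$ and $\Gamma_i=\F_q^{U_i}$, and let $L_u$ be the coordinate line of the letter $u$. Denote the set~(\ref{f:A}) by $A^{(r)}$. Here $N=q^w$ and $|A^{(r)}|=\nu N^2$, so
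\begin{equation}\label{f:size}
l_r:=\log|A^{(r)}|\asymp_p r10^r .
\end{equation}

The set $A^{(r)}$ is preserved by the linear maps induced by the symmetries of $\cF_r$, by multiplication by $-1$, and by the maps $(x,z)\mapsto(x,z+x_Sh)$ with $S\in\cF_r$ and $h\in H_S$. Since $\cF_r$ is transitive, $A^{(r)}$ is homogeneous.

A random character is trivial on $L_u$ with probability $1/q$, independently for different letters. So the variable $Z$ of Lemma~\ref{l:energies} is distributed as $Z_r$. By Lemmas~\ref{l:moments} and~\ref{l:energies},
\begin{equation}\label{f:energies}
E_4(A^{(r)})\ge\la_r|A^{(r)}|^2,\qquad E_8(A^{(r)})\ll\la_r^3|A^{(r)}|^4 .
\end{equation}
Hence $M(A^{(r)})\le C$ for an absolute constant $C\ge2$. On the other hand, Theorem~\ref{t:conv} below gives $\beta(A^{(r)})\le1000|A^{(r)}|$, and thus
\begin{equation}\label{f:gap}
\frac{E_4(A^{(r)})}{|A^{(r)}|\,\beta(A^{(r)})}\ge\frac{\la_r}{1000}\ge2^{2^r}.
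\end{equation}
By Lemma~\ref{l:beta}, a $K$--block or $K$--comity forces $\log K\ge2^r/10$. Finally, $\log_{10}2>3/10$, so~(\ref{f:size}) implies
\begin{equation}\label{f:limit}
2^r/l_r^{3/10}\to\infty\qquad\mbox{as } r\to\infty .
\end{equation}
Therefore $A^{(r)}$ has the required properties for all large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
Let $r$ be the least integer with $l_r\ge\sigma^{-1}\log C$. Then $r\to\infty$ as $\sigma\to0$, and $l_r\asymp_p\sigma^{-1}$ by~(\ref{f:size}). Write $E_4(A^{(r)})=|A^{(r)}|^{2+\tau_r}$. From~(\ref{f:energies}) and $M(A^{(r)})\ge1$ we get $|A^{(r)}|^{\tau_r}\ll\la_r\le105^{2^r}$. So $0\le\tau_r<\tau$ if $\sigma$ is small.

Let $t$ be any positive integer, let $V$ be the largest vector space over $\F_p$ with $|V|^{1-\tau}\le|A^{(r)}|^{t(\tau-\tau_r)}$, and put
$$
A=(A^{(r)})^t\times V .
$$
This set is homogeneous, $A=-A$, and $tl_r\le\log|A|\le tl_r/(1-\tau)$. The dimension of the ambient space is $O_{p,\tau,\sigma}(t)$. Energies are multiplicative under Cartesian products. Hence $E_4(A)\asymp_p|A|^{2+\tau}$ by the choice of $V$, and $M(A)\le C^t\le|A|^\sigma$.

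By Lemma~\ref{l:beta}(iii) and~(\ref{f:gap}) we have $E_4(A)/(|A|\beta(A))\ge2^{t2^r}$. So a $K$--block or $K$--comity forces
$$
\frac{\log K}{\log|A|}\ge\frac{(1-\tau)2^r}{10\,l_r}\gg_{p,\tau}\frac{2^r}{l_r^{3/10}}\cdot\sigma^{7/10}.
$$
By~(\ref{f:limit}), the left-hand side exceeds $\sigma^{7/10}$ once $\sigma$ is small enough.
\end{proof}

\begin{note}
Control of more energies does not restore polynomial bounds. For every $k\ge4$, Theorem~\ref{t:bounded} holds with the condition
$$
E_{2k}(A)\ll_kE_4(A)^{k-1}/|A|^{k-2}
$$
in place of $M(A)\le C$, and with some $c_k>0$ in place of $3/10$.

To see this, consider an offspring distribution with mean $1$, $\Lambda/2\le u_2\le\Lambda$ and $u_j\le b^2\Lambda^{j-1}$ for $3\le j\le k$, where $\Lambda\ge1$. The chain rule and induction on $j$ give
$$
v_j\le\big(O_j(J^{j-1})+O_{j,b}(J^{j-2})\big)\Lambda^{j-1}.
$$
So if $J$ is large in terms of $k$ and $b$, then generation $J$ satisfies $\Ex Z^j\le b_k(\Ex Z^2)^{j-1}$ for all $j\le k$, with $b_k\ge1$ independent of $b$. Take $b=b_k$, and use such a $J\ge2$ in place of both $20$ and $5$ in the definition of $\cF_r$. By induction $\Ex Z_r^k\le b_k\la_r^{k-1}$ and $\la_r\ge2^{2^r}$, while the depth is $J(2J)^r$. The rest of the proof is unchanged, and any $c_k<1/\log(2J)$ is admissible.
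\end{note}

\section{A bound for large values of convolution}\label{sec:conv}

\begin{theorem}\label{t:conv}
Let $\cF$ be any family of depth $w$ with $q\ge w^3$, and let $A$ be the set~(\ref{f:A}). Then $\beta(A)\le1000N^2$. In particular, for every finite set $B$ and every $s>0$,
$$
|\{x ~:~ (A*B)(x)\ge s\}|\le1000\,N^2|B|^2s^{-3}.
$$
\end{theorem}

A single coset of $H_S$ already has $\beta\ge N^2$. So the theorem says that the union of all $\nu q^w$ cosets is only a constant factor worse than one of them. We start with a single bundle.

\begin{lemma}\label{l:bundle}
Let $L_1,\dots,L_q$ be subgroups of order $Q\ge q$ in an Abelian group, with $L_i\cap L_j=\{0\}$ for $i\ne j$. Then
$$
\sum_{j=1}^q\|L_j*f\|_3^3\le(1+3Q^{-1/3})\,Q^2\,\|f\|_{3/2}^3 .
$$
\end{lemma}

\begin{proof}
Normalize so that $m=f^{3/2}$ has sum $1$, and put $\rho=\sum_xm(x)^2$. Call the cosets of the groups $L_j$ {\it lines}. Every point is on $q$ lines, and two distinct points are on at most one. The left-hand side equals
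$$
Q\sum_{\ell}\ \sum_{x,y,z\in\ell}f(x)f(y)f(z),
$$
where $\ell$ runs over all lines. We split the double sum into three parts.

The triples with $x=y=z$ contribute $q\rho$. For triples of distinct points we use the inequality of arithmetic and geometric means,
$$
f(x)f(y)f(z)\le\tfrac13\big(m(x)m(y)+m(y)m(z)+m(z)m(x)\big).
$$
It shows that they contribute at most $(Q-2)(1-\rho)$. Finally, the lines through a point $x$ contain at most $Q^2$ points, and by H\"older's inequality the sum of $f$ over these points is at most $Q^{2/3}$. So the triples with exactly two equal terms contribute at most $3Q^{2/3}\sum_xf(x)^2\le3Q^{2/3}$. The total is at most $Q+3Q^{2/3}$.
\end{proof}

It matters that the constant in Lemma~\ref{l:bundle} tends to $1$, because we now apply the lemma $w$ times, by the usual tensorization argument.

\begin{lemma}\label{l:family}
If $q\ge w^3$, then every function $f$ on $\Gamma$ satisfies
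$$
\sum_{S\in\cF}\|H_S*f\|_3^3\le e^3N^2\|f\|_{3/2}^3 .
$$
\end{lemma}

\begin{proof}
Put $C_i=(1+3Q_i^{-1/3})Q_i^2$. Since $C_1\cdots C_w\le(1+3/w)^wN^2\le e^3N^2$, it suffices to prove the inequality with the constant $C_1\cdots C_w$. We use induction on the depth, the case of depth $1$ being Lemma~\ref{l:bundle}.

The first letters of the members of $\cF$ form a bundle. For each letter $u$ of this bundle, the members that begin with $u$ form a family of depth $w-1$ once $u$ is removed. Write $f=f(x,z)$ with $x\in\Gamma_1$ and $z\in\Gamma_2\times\dots\times\Gamma_w$, and put $F(x)=\|f(x,\cdot)\|_{3/2}$. The function $\sum_{y\in L_u}f(x-y,\cdot)$ has $\ell^{3/2}$ norm at most $(L_u*F)(x)$. Apply the induction hypothesis to this function for every $u$ and $x$, and then apply Lemma~\ref{l:bundle} to $F$. We obtain
\[
\sum_{S\in\cF}\|H_S*f\|_3^3\le C_2\cdots C_w\sum_u\|L_u*F\|_3^3\le C_1\cdots C_w\|f\|_{3/2}^3 .\qedhere
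\]
\end{proof}

To handle the shifts $\pm e_S$ we need a weighted form of the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{l:graph}
Consider a bipartite graph in which any two vertices have at most two common neighbours. Let its edges $uv$ carry weights $t_{uv}\ge0$, and suppose that at every vertex the sum of the cubes of the weights is at most $\Phi$. Then for all functions $a$ and $b$ on the two parts,
$$
\sum_{uv}t_{uv}\,a(u)b(v)\le(24\Phi)^{1/3}\|a\|_{3/2}\|b\|_{3/2}.
$$
\end{lemma}

\begin{proof}
We may assume that the numbers $x_u=a(u)^{3/2}$ and $y_v=b(v)^{3/2}$ satisfy $\sum x_u=\sum y_v=1$. By H\"older's inequality the left-hand side is at most
$$
\Big(\sum_{uv}t_{uv}^3\max(x_u,y_v)\Big)^{1/3}\Big(\sum_{uv}\max(x_u,y_v)^{1/2}\min(x_u,y_v)\Big)^{2/3}.
$$
The first sum is at most $2\Phi$. In the second sum consider the edges with $y_v\le x_u$. Let $s_u$ be the sum of $y_v$ over such edges at $u$. These edges contribute $\sum_ux_u^{1/2}s_u\le(\sum_us_u^2)^{1/2}$, and
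$$
\sum_us_u^2\le2\sum_{v\ne v'}y_vy_{v'}+\sum_{v:\,y_v>0}y_v^2\,|\{u:x_u\ge y_v\}|\le2+\sum_vy_v=3 .
$$
The remaining edges are treated symmetrically. So the second sum is at most $2\sqrt3$, and $(2\Phi)^{1/3}(2\sqrt3)^{2/3}=(24\Phi)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Take two copies of $R^\cF$ and join $u$ to $v$ if $v-u=\pm e_S$ for some $S$. A nonzero vector has at most two representations as a difference of two vectors of the form $\pm e_S$. So any two vertices have at most two common neighbours.

Given $f$ and $g$ on $R^\cF\times\Gamma$, put $f_u=f(u,\cdot)$, $g_v=g(v,\cdot)$, $a(u)=\|f_u\|_{3/2}$ and $b(v)=\|g_v\|_{3/2}$. For an edge with $v-u=\pm e_S$ let
$$
t_{uv}=\frac{\langle H_S*f_u,g_v\rangle}{a(u)b(v)}\le\min\left(\frac{\|H_S*f_u\|_3}{a(u)},\ \frac{\|H_S*g_v\|_3}{b(v)}\right),
$$
with $t_{uv}=0$ if $a(u)b(v)=0$. Each $S$ corresponds to at most two edges at a given vertex. By Lemma~\ref{l:family} we may therefore apply Lemma~\ref{l:graph} with $\Phi=2e^3N^2$. This gives
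$$
\langle A*f,g\rangle=\sum_{uv}t_{uv}\,a(u)b(v)\le(48e^3N^2)^{1/3}\|f\|_{3/2}\|g\|_{3/2},
$$
and $48e^3<1000$. The second claim follows by taking $f=B$ in the definition of $\beta(A)$.
\end{proof}

\section{Sets of integers}\label{sec:int}

If the subgroups $L_u$ were replaced by arithmetic progressions, then $M(A)$ would grow exponentially in $w$. Instead we realize $\cF_r$ in a finite group of bounded rank, from which one can pass to $\Z$ at a bounded cost.

\begin{proof}[Proof of Theorem~\ref{t:integers}]
Let $r$ be large and $w=w_r$. There are $\gg w^3/\log w$ primes in $[w^3,2w^3)$. Splitting this interval into $w$ equal parts, we find an integer $q\in[w^3,2w^3)$ and distinct primes $Q_1,\dots,Q_w\in[q,q+w^2)$. Then $q^w\le N\le eq^w$. Take $\cF=\cF_r$, $R=\Z$ and $\Gamma_i=\F_{Q_i}^7$, so that $\Gamma\cong(\Z/N\Z)^7$.

For every bundle in $U_i$ choose an independent uniformly random matrix $g\in{\rm GL}_7(\F_{Q_i})$. Assign to the letters of the bundle the lines spanned by the vectors $g(1,j,\dots,j^6)^t$, $1\le j\le q$. Any seven vectors from one bundle are linearly independent.

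Consider $k\le4$ distinct letters of $U_i$, and write $Q=Q_i$. Expose their vectors one at a time. Each vector is uniformly distributed outside the span of the earlier vectors from its own bundle. So it lies in the span of all earlier vectors with probability at most $Q^3/(Q^7-Q^3)\le2Q^{-4}$. Thus the rank $d$ of the $k$ vectors is less than $k$ with probability at most $6Q^{-4}$. A random character is trivial on all $k$ lines with probability $Q^{-d}$. This is always at least $Q^{-k}$, and its mean over the matrices is at most $(1+6/q)Q^{-k}$.

Let $Z$ be as in Lemma~\ref{l:energies}. Expand $Z^2$ and $Z^4$ as sums over tuples of members of $\cF_r$, and multiply the above estimates over $i$. We see that for some choice of the matrices
$$
\Ex Z^4\le(1+6/q)^w\,\Ex Z_r^4\ll\la_r^3,\qquad \Ex Z^2\ge(q^w/N)^2\la_r\gg\la_r .
$$
By Lemma~\ref{l:energies} and Theorem~\ref{t:conv}, the resulting set $A\subseteq\Z^\cF\times(\Z/N\Z)^7$ satisfies
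\begin{equation}\label{f:three}
|A|\asymp N^2,\qquad E_4(A)\gg\la_r|A|^2,\qquad E_8(A)\ll\la_r^3|A|^4,\qquad\beta(A)\ll|A| .
\end{equation}
We move $A$ to $\Z$ in two steps, each of which preserves~(\ref{f:three}).

First, lift $A$ to a set $A'\subseteq\Z^\cF\times[0,N)^7$ in $\Z^\cF\times\Z^7$. Then $E_8(A')\le E_8(A)$. Every element of $A+A$ has at most $2^7$ preimages in $A'+A'$, so $E_4(A')\ge2^{-7}E_4(A)$. Given $f$, let $f_b$ be its restriction to $\Z^\cF\times(Nb+[0,N)^7)$, where $b\in\Z^7$. Reduction modulo $N$ is injective on the support of $f_b$, and summing a nonnegative function over the fibres of this map does not decrease its $\ell^3$ norm. Hence $\|A'*f_b\|_3^3\le\beta(A)\|f_b\|_{3/2}^3$. At most $2^7$ of the functions $A'*f_b$ are nonzero at any point, and $\sum_b\|f_b\|_{3/2}^3\le\|f\|_{3/2}^3$. Therefore $\beta(A')\le2^{14}\beta(A)$.

Second, translate $A'$ into $[0,N)^n$, where $n=|\cF|+7$. Put $m=4nN$ and $\varphi(z)=\sum_iz_im^{i-1}$. The set $A''=\varphi(A')\subseteq\Z$ has the same size and the same energies $E_4$ and $E_8$ as $A'$. The map $\varphi$ is a bijection from $[0,m)^{n-1}\times\Z$ to $\Z$; let $\psi$ be its inverse. Call $x\in\Z$ {\it good} if the first $n-1$ coordinates of $\psi(x)$ are less than $m-N$. For good $x$ and $a\in A'$ we have $\psi(x+\varphi(a))=\psi(x)+a$. The good integers form a periodic set of density at least $1/2$. So, given $f$ and $g$ on $\Z$, we can translate both by the same amount to ensure that good $x$ contribute at least half of
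$$
\langle A''*f,g\rangle=\sum_x\sum_{a\in A'}f(x)g(x+\varphi(a)).
$$
Transporting $f$ and $g$ to $\Z^n$ by $\psi$, we bound this contribution by $\beta(A')^{1/3}\|f\|_{3/2}\|g\|_{3/2}$. Thus $\beta(A'')\le8\beta(A')$.

So $A''$ satisfies~(\ref{f:three}), and in particular $M(A'')\ll1$. By Lemma~\ref{l:beta}(i), a $K$--block in $A''$ forces $K^5\gg\la_r\ge20^{2^r}$. Since $\log|A''|\asymp r10^r$ and $\log_{10}2>3/10$, the theorem follows on letting $r$ tend to infinity.
\end{proof}

\end{document}
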